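\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\mathfrak k}
\newcommand{\be}{\mathfrak b}
\newcommand{\ut}{\mathfrak u}
\newcommand{\ma}{\mathfrak m}
\newcommand{\N}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\md}{/\!\!/}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

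\begin{document}
\title[Nilpotent pencils and $\BZ_2$-contractions]
{Nilpotent pencils and the coadjoint representation of $\BZ_2$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $G$ be a connected
reductive group of rank $l$, and let $\g=\g_0\oplus\g_1$ be the $\BZ_2$-grading of its Lie algebra
given by an involution $\sigma$. Declaring $\g_1$ to be Abelian produces the
{\it $\BZ_2$-contraction} $\ka=\g_0\ltimes\g_1$, the Lie algebra of the connected group
$K=G_0\ltimes\g_1$. In \cite{P}, Panyushev conjectured that $\bbk[\ka^*]^K$ is a polynomial algebra
and that $\pi:\ka^*\to\ka^*\md K$ is equidimensional. His main result
\cite[Theorems 5.2 and 5.3]{P} confirms this for the {\it $\N$-regular} gradings, i.e., those for
which some regular nilpotent element of $\g$ lies in $\g_1$.

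\begin{thm}\label{A}
For an $\N$-regular $\BZ_2$-grading, $\bbk[\ka^*]^K$ is a polynomial algebra in $l$ variables and
$\pi$ is equidimensional.
\end{thm}

The other principal result of that article \cite[Theorem 3.3]{P} is the {\it codim--2 property}.

\begin{thm}\label{B}
For any $\BZ_2$-grading, $\ind\ka=l$ and the non-regular elements of\/ $\ka^*$ form a subset of
codimension at least $2$.
\end{thm}

The original proofs depend on the classification of symmetric pairs. Equidimensionality is checked
along the list of $\N$-regular pairs, using a computation with partitions in type ${\bf A}$ and a
theorem of Broer in type ${\bf E}_6$; the Takiff case is quoted from the literature.
Theorem~\ref{B} is reduced by Luna's stratification to pairs of rank one. These are treated by
means of Elashvili's conjecture for the classical algebras \cite{Y06} and Igusa's computations with
spinors. Later work, such as \cite{Y14}, takes Theorem~\ref{B} as an input.

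Our aim is to derive both theorems from a single lemma, with no classification and no division into
cases. The lemma says that the Kirillov--Kostant form is additive on pencils of nilpotent elements
(Lemma~\ref{add}), and the reason is that a rational function of one variable with at most a simple
pole at infinity and no other poles is linear. Besides textbook facts on algebraic groups, the
proofs of Theorems~\ref{A} and~\ref{B} use only the classical results of Kostant \cite{K} and
Kostant--Rallis \cite{KR}.

Theorem~\ref{A} is proved in Section~\ref{s:reg}, together with Panyushev's description of the
generators, and Theorem~\ref{B} in Section~\ref{s:codim}. Elashvili's conjecture need not be quoted,
because it follows from the lemma for all reductive $\g$ (Corollary~\ref{ela}). In
Section~\ref{s:good} we go beyond \cite{P} and show that $\pi$ is equidimensional whenever there is a
good generating system. Combined with Yakimova's results \cite{Y14}, this proves the whole
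conjecture for simple $\g$, apart from four pairs of type ${\bf E}$.

The idea behind Lemma~\ref{add} is borrowed. The lemma is a version, for the trivial bundle on
$\mathbb P^1$ with three marked points, of the isotropy of the global nilpotent cone, which is due to
Laumon, Faltings, Ginzburg and Beilinson--Drinfeld; see \cite{G}, and \cite{BKV} for the parahoric
setting. In particular, extending a Borel reduction from the generic point of a curve is the device
used in \cite{G}. We give a direct proof, without moduli stacks. To the best of our knowledge, its
application to the present questions is new. Other borrowed steps are indicated where they occur.

\smallskip
{\sl Notation.} We set $n=\dim\g$ and identify $\g$ with $\g^*$ by a non-degenerate symmetric form
$\la\ ,\ \ra$ invariant under $G$ and $\sigma$. The centraliser of $x$ is $\g_x$, and
$\g_{i,x}=\g_i\cap\g_x$. The {\it index} of a Lie algebra is the least dimension of a coadjoint
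stabiliser, and the points where it is attained are {\it regular}. An open set is {\it big} if its
complement has codimension at least $2$.

Let $f_1,\dots,f_l$ be {\it basic invariants}, i.e., free homogeneous generators of $\bbk[\g]^G$, and
let $d_i=\deg f_i$. Then $\sum_i(d_i-1)=(n-l)/2$. By \cite{K}, the common zero set of the $f_i$ is the
nilpotent cone $\N$, which consists of finitely many orbits; the set of regular elements of $\g$ is
big; and the gradients $\nabla f_i(x)$ lie in $\g_x$ and form a basis of it if $x$ is regular.

\section{Nilpotent pencils}\label{s:pencils}

\noindent
An adjoint orbit carries the Kirillov--Kostant symplectic form, whose value at $e$ on the tangent
vectors $[a,e]$, $[b,e]$ is $\la e,[a,b]\ra$. Let $Y$ be an irreducible variety and $x:Y\to\N$ a
morphism. A dense open subset of $Y$ is mapped to a single orbit $\co_x$. Pulling back the symplectic
form of $\co_x$, we obtain a rational $2$-form $\omega_x$ on $Y$.

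\begin{lm}\label{add}
Let $x,y:Y\to\N$ be morphisms such that $x+ty$ takes values in $\N$ for all $t\in\bbk$. Then
$\omega_{x+y}=\omega_x+\omega_y$.
\end{lm}

\begin{proof}
Let $E$ be an algebraic closure of $\bbk(Y)$ and $d:E\to\Omega^1_{E/\bbk}$ the differential. We view
$x,y$ as elements of $\g(E)$, and rational $2$-forms on $Y$ as elements of $\Omega^2_{E/\bbk}$.
Fix a Borel subgroup $B\subset G$. Let $\be$ be its Lie algebra and $\ut=[\be,\be]$, so that
$\la\ut,\be\ra=0$.

(a) {\sl A primitive.} For a nilpotent $v\in\g(E)$, choose $g\in G(E)$ with
$\Ad(g^{-1})v\in\ut(E)$ and set
\[
   \theta(v)=\la v,\,dg{\cdot}g^{-1}\ra\in\Omega^1_{E/\bbk}.
\]
Replacing $g$ with $gb$, where $b\in B(E)$, adds the term $\la\Ad(g^{-1})v,\,db{\cdot}b^{-1}\ra=0$.
Replacing $g$ with $gw$, where $w\in G(\bbk)$, does not change $dg{\cdot}g^{-1}$. By the Bruhat
decomposition, any two choices $g,g'$ satisfy $g'b'=gbw$ for some $b,b'\in B(E)$ and $w\in G(\bbk)$.
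Hence $\theta(v)$ does not depend on $g$.

If $v$ comes from a morphism $Y\to\N$, we can choose $g$ so that $e=\Ad(g^{-1})v$ is a $\bbk$-point
of $\co_v\cap\ut$. Set $\mu=g^{-1}dg$. Then $\theta(v)=\la e,\mu\ra$ and $dv=\Ad(g)[\mu,e]$, and the
Maurer--Cartan equation gives
\[
  d\theta(v)=-\tfrac12\la e,[\mu,\mu]\ra=-\omega_v .
\]
It is therefore enough to prove that $\theta(x+y)=\theta(x)+\theta(y)$.

(b) {\sl Linearity.} Let $z$ be an indeterminate. The element $\phi=x+zy\in\g(E(z))$ is nilpotent.
The one-parameter group $\exp(s\phi)$ fixes an $E(z)$-point $\beta$ of the projective variety $G/B$,
namely $\beta=\lim_{s\to\infty}\exp(s\phi)B$. Again by projectivity, $\beta$ is a morphism
$\mathbb P^1_E\to(G/B)_E$. Since $G\to G/B$ is locally trivial, for each $p\in\mathbb P^1(E)$ we can
lift $\beta$ to an element $g_p\in G(E(z))$ that is defined at $z=p$. As $\beta$ is a fixed point,
$\Ad(g_p^{-1})\phi\in\ut(E(z))$.

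Extend $d$ to $E(z)$ by $dz=0$. This operator creates no new poles, and it commutes with evaluation
at $z=0,1,\infty$. Consider
\[
  \Theta=\la\phi,\,dg_p{\cdot}g_p^{-1}\ra\in\Omega^1_{E/\bbk}\otimes_E E(z).
\]
Two lifts of $\beta$ differ by a right factor in $B(E(z))$. So, as in (a), $\Theta$ does not depend
on $p$. It follows that $\Theta$ has no finite poles and that $\Theta/z$ is regular at $\infty$.
Thus $\Theta=\Theta_0+z\Theta_1$ with $\Theta_0,\Theta_1\in\Omega^1_{E/\bbk}$.

The elements $g_0(0)$, $g_1(1)$, $g_\infty(\infty)$ are admissible choices of $g$ in (a) for $x$,
$x+y$, $y$, respectively. Evaluating $\Theta$ at $0$ and $1$, and $\Theta/z$ at $\infty$, we get
$\theta(x)=\Theta_0$, $\theta(x+y)=\Theta_0+\Theta_1$, and $\theta(y)=\Theta_1$.
\end{proof}

For $e\in\N$, set $\N_e=\{x\in\g\mid x+te\in\N\text{ for all }t\in\bbk\}$. If we expand
\[
    f_i(x+te)=\sum_{j=0}^{d_i-1}t^jf_{ij}(x),
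\]
then $\N_e$ is the common zero set of the $f_{ij}$. The term with $j=d_i$ is absent because
$f_i(e)=0$.

\begin{prop}\label{bound}
$\codim_\g\N_e\ge l+\frac12\dim G{\cdot}e$.
\end{prop}

\begin{proof}
The variety $\{(x,y)\mid y\in G{\cdot}e,\ x\in\N_y\}$ has an irreducible component $Y$ of dimension
$\dim\N_e+\dim G{\cdot}e$. The map $(x,y)\mapsto(x,y,x+y)$ embeds a dense open subset of $Y$ in
$\co_x\times G{\cdot}e\times\co_{x+y}$. Change the sign of the symplectic form on the third factor.
By Lemma~\ref{add}, the image is then isotropic, so it has at most half the dimension of the product.
No orbit has dimension greater than $n-l$, whence
\[
   \dim\N_e+\dim G{\cdot}e\le n-l+\tfrac12\dim G{\cdot}e. \qedhere
\]
\end{proof}

Counting the equations of $\N_e$, we recover an inequality of Panyushev \cite[Theorem 10.6]{P2}.

\begin{cor}\label{rank}
If $e\in\N$, then $\dim\spn\{\nabla f_1(e),\dots,\nabla f_l(e)\}\ge l-\frac12(\dim\g_e-l)$.
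\end{cor}

\begin{proof}
Let $\rho$ be the left-hand side. The linear forms $f_{i,d_i-1}=\la\nabla f_i(e),\cdot\,\ra$ span a
space of dimension $\rho$, and there are $(n-l)/2$ other polynomials $f_{ij}$. Therefore
$\rho+\frac12(n-l)\ge\codim\N_e\ge l+\frac12(n-\dim\g_e)$.
\end{proof}

The next consequence, needed only for Theorem~\ref{B}, is Elashvili's conjecture. It was proved in
\cite{Y06} for the classical algebras and verified by computer in \cite{dG} for the exceptional ones;
the argument of \cite{CM2} is general except for seven orbits. The linear algebra below is one
direction of Bolsinov's completeness criterion \cite{B}.

\begin{cor}\label{ela}
For every $e\in\g$, we have $\ind\g_e=l$.
\end{cor}

\begin{proof}
Replacing $\g$ with the centraliser of the semisimple part of $e$, we may assume that $e\in\N$.
Let $x\in\g$ be generic and $L=\spn\{\nabla f_{ij}(x)\}$. Since $\N_e$ is a non-empty fibre of the
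map given by the $f_{ij}$,
\[
  \dim L=\trdeg\bbk[f_{ij}]\ge\codim\N_e\ge l+\tfrac12(n-\dim\g_e).
\]
The space $L$ is also spanned by the vectors $\nabla f_i(x+te)\in\g_{x+te}$, with $t$ running over any
infinite subset of $\bbk$. Hence $L\supset\g_x$ and $[x,L]=[e,L]$. Denote the latter space by $M$.
Then $\dim M=\dim L-l$ and $\dim(L\cap\g_e)=l$.

If $v\in\g_{x+te}$ and $w\in\g_{x+se}$ with $s\ne t$, then $[v,w]$ is orthogonal to both $x+te$ and
$x+se$, and so $\la[e,v],w\ra=0$. Letting $s$ and $t$ run over disjoint infinite sets, we see that
$M\perp L$. Clearly, $M\perp\g_e$ as well. Since
$\dim(L+\g_e)=\dim M+\dim\g_e\ge n-\dim M$, we conclude that $M=(L+\g_e)^\perp$.

Now take $v\in\g_e$. We have $[x,v]\perp L$, because $v\perp M=[x,L]$. Therefore
\[
  [x,v]\perp\g_e\iff[x,v]\in M=[x,L]\iff v\in L+\g_x=L .
\]
Thus the generic linear form $\la x,\cdot\,\ra$ on $\g_e$ has stabiliser $L\cap\g_e$, which is of
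dimension $l$.
\end{proof}

\begin{rmk}
If $y$ is allowed to vary over all of $\N$, the proof of Proposition~\ref{bound} shows that the
nilpotent bicone $\{(x,y)\mid\bbk x+\bbk y\subset\N\}$ has dimension at most $\frac32(n-l)$. It is
therefore a complete intersection. This is a theorem of Charbonnel and Moreau \cite{CM1}, who
obtained it by motivic integration.
\end{rmk}

\section{Contractions of $\N$-regular $\BZ_2$-gradings}\label{s:reg}

\noindent
We begin with facts valid for any $\BZ_2$-grading. Identify $\ka^*$ with $\g_0\oplus\g_1$ by means of
$\la\ ,\ \ra$. Then $(a,v)\in\ka$ acts on $(\alpha,\xi)\in\ka^*$ by
\begin{equation}\label{coad}
   (a,v){\cdot}(\alpha,\xi)=([a,\alpha]+[v,\xi],\ [a,\xi]).
\end{equation}
By the invariance of the form, $[\g_1,\xi]$ is the orthogonal complement of $\g_{0,\xi}$ in $\g_0$.
Set $r=\min_{\xi\in\g_1}\dim\g_{1,\xi}$ and $R=\{\xi\in\g_1\mid\dim\g_{1,\xi}=r\}$. The following
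properties of the $G_0$-module $\g_1$ come from \cite{KR}.

\begin{itemize}
\item[(KR1)] For $\xi\in\g_1$, we have $\dim\g_0-\dim\g_{0,\xi}=\dim\g_1-\dim\g_{1,\xi}$. Hence
$\codim_{\g_1}G_0{\cdot}\xi=\dim\g_{1,\xi}$, and $\dim\g_\xi-2\dim\g_{1,\xi}$ does not depend on $\xi$.
\item[(KR2)] $\bbk[\g_1]^{G_0}$ is a graded polynomial algebra in $r$ variables. The zero set of its
augmentation ideal $\ma$ is $\N\cap\g_1$, which is a finite union of $G_0$-orbits.
\item[(KR3)] The set $R$ is big in $\g_1$. For $\xi$ in a dense open subset $R'\subset R$, the
algebra $\g_{0,\xi}$ is reductive and $\g_{1,\xi}$ is a Cartan subspace, central in $\g_\xi$.
\end{itemize}

For the rest of this section the grading is $\N$-regular. By (KR1), $R$ then consists of the elements
of $\g_1$ that are regular in $\g$, and
\begin{equation}\label{dim1}
   \dim\g_{1,\xi}=r+\tfrac12(\dim\g_\xi-l)\quad\text{for all }\xi\in\g_1 .
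\end{equation}
The involution $-\sigma$ acts on the graded algebra $\bbk[\g]^G$, so we may take its eigenvectors as
basic invariants. Each $f_i(\alpha+\xi)$ is then either even or odd in $\alpha\in\g_0$. For
$\xi\in\g_1$, the gradient $\nabla f_i(\xi)$ lies in $\g_{1,\xi}$ in the even case and in
$\g_{0,\xi}$ in the odd case. For $\xi\in R$, these gradients form a basis of
$\g_\xi=\g_{1,\xi}\oplus\g_{0,\xi}$. Hence exactly $r$ of the invariants are even, say $f_1,\dots,f_r$.
Define $G_0$-invariant polynomials on $\ka^*$ by
\[
  h_i(\alpha,\xi)=f_i(\xi)\quad(i\le r),\qquad
  h_j(\alpha,\xi)=\la\alpha,\nabla f_j(\xi)\ra\quad(j>r).
\]
Write $K^u=1\ltimes\g_1$ for the unipotent radical of $K$. Here is the precise form of
Theorem~\ref{A}.

\begin{thm}\label{main}
For an $\N$-regular $\BZ_2$-grading,
\begin{itemize}
\item[\sf (i)] $\bbk[\ka^*]^{K^u}$ is freely generated by the coordinates on $\g_1$ and
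$h_{r+1},\dots,h_l$;
\item[\sf (ii)] $\bbk[\ka^*]^K$ is freely generated by $h_1,\dots,h_l$;
\item[\sf (iii)] every fibre of $\pi=(h_1,\dots,h_l):\ka^*\to\bbk^l$ has pure dimension $n-l$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Consider $\psi:\g_0\times R\to\bbk^{l-r}\times R$,
$(\alpha,\xi)\mapsto(h_{r+1}(\alpha,\xi),\dots,h_l(\alpha,\xi),\xi)$. For $\xi\in R$, the vectors
$\nabla f_j(\xi)$ with $j>r$ form a basis of $\g_{0,\xi}$. So $\psi$ is a surjection of vector bundles
over $R$, and its kernel at $\xi$ is $[\g_1,\xi]$. By \eqref{coad}, the fibres of $\psi$ are the
$K^u$-orbits. As $\psi$ has local sections, the $K^u$-invariant regular functions on $\g_0\times R$ are
exactly the pull-backs of regular functions on $\bbk^{l-r}\times R$. Since $R$ is big, regular
functions on these two varieties are just polynomials on $\ka^*$ and $\bbk^{l-r}\times\g_1$.

(ii) Taking $G_0$-invariants in (i) gives $\bbk[\ka^*]^K=\bbk[\g_1]^{G_0}[h_{r+1},\dots,h_l]$. Let
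$e\in\g_1$ be regular nilpotent. The differentials of $h_1,\dots,h_r\in\ma$ at $e$ are linearly
independent, whereas all elements of $\ma^2$ have zero differential at $e$. Hence $h_1,\dots,h_r$ form
a basis of the $r$-dimensional space $\ma/\ma^2$, and they freely generate $\bbk[\g_1]^{G_0}$.

(iii) Since the $h_i$ are homogeneous, it suffices to show that $\codim\pi^{-1}(0)\ge l$. The
projection of $\pi^{-1}(0)$ to $\g_1$ is $\N\cap\g_1$, a finite union of orbits $G_0{\cdot}\xi$. The
part of $\pi^{-1}(0)$ over $G_0{\cdot}\xi$ has codimension
\[
   \dim\g_{1,\xi}+\dim\spn\{\nabla f_j(\xi)\mid j>r\}
\]
in $\ka^*$. Set $\delta=\frac12(\dim\g_\xi-l)$. The first summand is $r+\delta$ by \eqref{dim1}. The
second is at least $l-\delta-r$ by Corollary~\ref{rank}, since only $r$ gradients are omitted.
Their sum is at least $l$.
\end{proof}

\begin{rmk}
The map $\psi$ in (i) and the partition of $\pi^{-1}(0)$ in (iii) are those of \cite{P}. The last three
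sentences of the proof replace the case-by-case verification made there. The inequality of
Corollary~\ref{rank} was used in a similar way for Feigin's contraction in \cite{PY1}.
\end{rmk}

\section{The codim--2 property}\label{s:codim}

\noindent
The $\BZ_2$-grading is now arbitrary.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\eta=(\alpha,\xi)\in\ka^*$, and let $\bar\alpha$ be the restriction of $\la\alpha,\cdot\,\ra$ to
$\g_{0,\xi}$. By \eqref{coad}, an element $a\in\g_0$ is the first component of some $(a,v)$ in the
stabiliser $\ka_\eta$ if and only if $a\in\g_{0,\xi}$ and $[a,\alpha]\perp\g_{0,\xi}$. In that case $v$
is unique modulo $\g_{1,\xi}$. This gives the familiar formula of Ra\"\i s,
\begin{equation}\label{rais}
   \dim\ka_\eta=\dim\g_{1,\xi}+\dim(\g_{0,\xi})_{\bar\alpha}.
\end{equation}

By (KR1), the spaces $\g_\xi$ and $\g_{1,\xi}$ form vector bundles over $R$. The relation
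$[\g_\xi,\g_{1,\xi}]=0$ holds on the dense subset $R'$, and hence on all of $R$. For $\xi\in R$,
Corollary~\ref{ela} therefore yields
\[
   r+\ind\g_{0,\xi}=\ind\g_\xi=l .
\]
In view of \eqref{rais}, this means that $\min_\alpha\dim\ka_{(\alpha,\xi)}=l$ for every $\xi\in R$.
Consequently $\ind\ka=l$, and $\g_0\times\{\xi\}$ contains regular elements for every $\xi\in R$.

Let $S\subset\ka^*$ be the closed set of non-regular elements, and project it to $\g_1$. Over $R'$,
the fibres of $S$ have codimension at least $2$ in $\g_0$, by \eqref{rais} and the reductivity of
$\g_{0,\xi}$. Over $R\setminus R'$, both the base and the fibres have codimension at least $1$.
Finally, $\g_1\setminus R$ has codimension at least $2$. Thus $\codim S\ge2$.
\end{proof}

\section{Good generating systems and equidimensionality}\label{s:good}

\noindent
This section is a supplement to the proofs above. Let $f_i^\bullet$ be the bi-homogeneous component
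of $f_i$ having the highest degree in $\g_1$, and let $b_i$ be that degree. In the terminology of
\cite{P}, the basic invariants form a {\it good generating system} if
$f_1^\bullet,\dots,f_l^\bullet$ are algebraically independent. We use two results of Yakimova; the
first builds on \cite[Theorem 4.2]{P}, and its hypotheses are supplied by Theorem~\ref{B}.

\begin{itemize}
\item[(Y1)] For any basic invariants, $\sum_ib_i\ge\dim\g_1$, with equality if and only if the system
is good. In that case $\bbk[\ka^*]^K=\bbk[f_1^\bullet,\dots,f_l^\bullet]$ \cite[Theorem 3.8]{Y14}.
\item[(Y2)] If $\g$ is simple, a good generating system exists unless $(\g,\g_0)$ is one of
$({\bf E}_6,{\bf F}_4)$, $({\bf E}_6,{\bf D}_5\oplus\bbk)$, $({\bf E}_7,{\bf E}_6\oplus\bbk)$,
$({\bf E}_8,{\bf E}_7\oplus{\bf A}_1)$ \cite[Section 4]{Y14}.
\end{itemize}

\begin{thm}\label{good}
If $(\g,\g_0)$ has a good generating system, then $\pi$ is equidimensional. In particular, Panyushev's
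conjecture holds for all symmetric pairs with simple $\g$ other than the four listed in {\rm (Y2)}.
\end{thm}

\begin{proof}
Let $Z\subset\g$ be the common zero set of all bi-homogeneous components of the $f_i$. It consists of
the elements $x=x_0+x_1$, $x_i\in\g_i$, such that $\bbk x_0+\bbk x_1\subset\N$. Set
$c=\frac12(\dim\g_1+l+\rk\g_0)$.

(a) {\sl We have $\codim Z\ge c$.} On an irreducible component $Y$ of $Z$, apply Lemma~\ref{add} to the
morphisms $x$ and $\sigma(x)$, whose sum is $2x_0$. Since $\omega_{\sigma(x)}=\omega_x$ and
$\omega_{2x_0}=2\omega_{x_0}$, we obtain $\omega_x=\omega_{x_0}$. On a dense open subset of $Y$, the
element $x_0$ stays in one nilpotent $G_0$-orbit $\co'\subset\g_0$, and the Kirillov--Kostant form of
$\co'$ is the restriction of that of $\co_{x_0}$. So $x\mapsto(x,x_0)$ embeds a dense open subset of $Y$
as an isotropic subvariety of $\co_x\times\co'$, the sign of the form on $\co'$ being reversed. Hence
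\[
   \dim Y\le\tfrac12(n-l+\dim\g_0-\rk\g_0)=n-c .
\]

(b) {\sl Some good generating system has at most $c$ nonzero bi-homogeneous components.} As observed
in \cite[Section 3]{PY2}, we may assume that $\sigma(f_i)=\pm f_i$. Indeed, split each $f_i$ into its two
$\sigma$-eigencomponents. By the multilinearity of the determinant, one component of each can be
selected so that the selected ones are still independent modulo decomposable invariants. They are then
basic invariants. No $b_i$ has increased, so the new system is good by (Y1).

Let $m$ be the number of $\sigma$-invariant $f_i$. It is a standard fact that a generic $x\in\g_0$ is
regular in $\g$. The gradients of these $m$ invariants at $x$ are linearly independent and lie in
$\g_{0,x}$, so $m\le\rk\g_0$. A $\sigma$-invariant $f_i$ involves only even degrees in $\g_1$ and has at
most $b_i/2+1$ components. Any other $f_i$ involves only odd degrees and has at most $(b_i+1)/2$
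components. The total is at most $\frac12(\dim\g_1+l+m)\le c$.

By (b), $Z$ is cut out of the cone $\pi^{-1}(0)=\{f_1^\bullet=\dots=f_l^\bullet=0\}$ by at most $c-l$
homogeneous equations of positive degree. By (a), $\dim\pi^{-1}(0)\le\dim Z+c-l\le n-l$.
\end{proof}

\begin{rmk}
Nothing is claimed about $\pi$ for the four excluded pairs. Some exception is necessary, since among
them $\bbk[\ka^*]^K$ can fail to be polynomial; see \cite{Y17} and the introduction to \cite{PY2}.
\end{rmk}

\end{document}
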